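\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\def\RR{\mathbb R}
\def\Sp{\mathbb S}
\def\V{\mathcal V}
\def\M{\mathcal M}
\def\A{\mathcal A}
\def\E{\mathcal E}
\def\p{\partial}
\def\n{\nabla}
\def\ep{\varepsilon}
\def\<{\langle}
\def\>{\rangle}
\def\wh{\widehat}
\def\bt{\mathbf b_\theta}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title[Non-convex capillary hypersurfaces]{An Alexandrov-Fenchel inequality\\ for non-convex hypersurfaces in the half-space\\ with capillary boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the sharp Alexandrov-Fenchel inequality of top order for embedded $(n-1)$-convex capillary disks in $\overline{\RR^{n+1}_+}$, for every $n\ge2$ and every contact angle $\theta\in(0,\pi)$. Neither convexity nor star-shapedness is assumed. As consequences, the capillary Minkowski inequality holds for all mean convex capillary disks in $\overline{\RR^3_+}$, and the whole family of Alexandrov-Fenchel inequalities holds for star-shaped $2$-convex capillary hypersurfaces in $\overline{\RR^4_+}$, at every contact angle.
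\end{abstract}
\maketitle

\section{Introduction}

Let $n\ge2$ and $\RR^{n+1}_+=\{x_{n+1}>0\}$. Consider a smooth compact embedded hypersurface $\Sigma$ with interior in $\RR^{n+1}_+$ and non-empty boundary in $\p\RR^{n+1}_+$. Write $\wh\Sigma$ for the compact region that it cuts out of the half-space, $\wh{\p\Sigma}=\wh\Sigma\cap\p\RR^{n+1}_+$ for the flat face, and $\nu$ for the outward unit normal. The hypersurface is \emph{capillary}, with contact angle $\theta\in(0,\pi)$, if $\nu_{n+1}=\cos\theta$ on $\p\Sigma$. Let $\sigma_k=\binom nkH_k$ be the $k$-th elementary symmetric function of its principal curvatures. We call $\Sigma$ \emph{$k$-convex} if $H_1,\dots,H_k>0$ everywhere.

The capillary quermassintegrals of Wang-Weng-Xia \cite{WWX1} are $\V_{0,\theta}=|\wh\Sigma|$ and
\begin{equation}\label{quer}
\V_{k+1,\theta}(\wh\Sigma)=\frac1{n+1}\int_\Sigma(1-\cos\theta\,\nu_{n+1})H_k\,dA,\qquad 0\le k\le n.
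\end{equation}
This form of the definition comes from an integration by parts that does not use convexity, see \cite[Lemma 2.14]{MWWX}. Let $\bt$ be the volume enclosed by the unit spherical cap with contact angle $\theta$. The capillary Alexandrov-Fenchel inequalities read
\begin{equation}\label{AF}
\frac{\V_{k,\theta}(\wh\Sigma)}{\bt}\ge\Big(\frac{\V_{l,\theta}(\wh\Sigma)}{\bt}\Big)^{\frac{n+1-k}{n+1-l}},\qquad 0\le l<k\le n.
\end{equation}
For $(k,l)=(1,0)$ this is the capillary isoperimetric inequality \cite[Theorem 19.21]{Maggi}. For convex $\Sigma$ and $\theta\le\pi/2$, \eqref{AF} was obtained by curvature flows in \cite{WWX1,HWYZ}. Mei-Wang-Weng-Xia \cite{MWWX} then settled the convex case for all $\theta$ by identifying $\V_{k,\theta}$ with a mixed volume.

Convexity is not expected to be needed. For closed hypersurfaces, Guan-Li \cite{GL} proved the counterpart of \eqref{AF} assuming $(k-1)$-convexity and star-shapedness. For non-convex capillary hypersurfaces with an obtuse angle, however, both of the above methods are unavailable. Mixed volumes require convexity, and the boundary $C^2$ estimates for fully nonlinear flows require $\theta\le\pi/2$. Beyond the isoperimetric inequality, the only result of this kind that we know of in the literature is the case $k=2$, proved in \cite{WWX2} for star-shaped mean convex hypersurfaces by a flow that relies on the divergence structure of the mean curvature.

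We prove the inequality at the other end of the family, $(k,l)=(n,n-1)$, under the natural curvature condition, for all angles and without star-shapedness.

\begin{thm}\label{main}
Let $n\ge2$ and $\theta\in(0,\pi)$. Let $\Sigma\subset\overline{\RR^{n+1}_+}$ be an $(n-1)$-convex capillary hypersurface with contact angle $\theta$ which is diffeomorphic to the $n$-disk. Then
\begin{equation}\label{top}
\V_{n,\theta}(\wh\Sigma)^2\ge\bt\,\V_{n-1,\theta}(\wh\Sigma),
\end{equation}
with equality if and only if $\Sigma$ is a spherical cap. The same holds if, instead of being a disk, $\Sigma$ satisfies
\begin{equation}\label{T}
\wh\Sigma\text{ and }\wh{\p\Sigma}\text{ are connected, and the first Betti number of }\wh\Sigma\text{ is zero.}
\end{equation}
\end{thm}

For $n\ge3$ and $\theta>\pi/2$ this is, to our knowledge, new even for star-shaped hypersurfaces. In low dimensions it has the following consequences.

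\begin{cor}\label{cor3}
For every $\theta\in(0,\pi)$, every capillary disk $\Sigma\subset\overline{\RR^3_+}$ with $\sigma_1>0$ satisfies
\[
\Big(\int_\Sigma\sigma_1\,dA-\sin\theta\cos\theta\,|\p\Sigma|\Big)^2\ge4\pi(1-\cos\theta)^2(2+\cos\theta)\big(|\Sigma|-\cos\theta\,|\wh{\p\Sigma}|\big),
\]
with equality if and only if $\Sigma$ is a spherical cap.
\end{cor}

\begin{cor}\label{cor4}
For every $\theta\in(0,\pi)$, all the inequalities \eqref{AF} hold for $2$-convex capillary hypersurfaces in $\overline{\RR^4_+}$ that are strictly star-shaped about a point of $\p\RR^4_+$.
\end{cor}

We do not obtain the intermediate cases $3\le k\le n-1$ of \eqref{AF}, and we do not remove the topological hypothesis \eqref{T}.

The closest earlier result is due to Li-Li \cite{LL1}, who proved the closed version of \eqref{top} for $(n-1)$-convex spheres. (Closed surfaces of any genus in $\RR^3$ are treated in \cite{LL2,FM}.) They add up the branches of the multi-valued support function with signs, show by Morse theory that the sum dominates the support function of the convex hull, and apply Hilbert's spectral inequality. We take from them the idea of working on the sphere of normals, and the observation that no saddle of a height function can close a loop. Their argument does not carry over directly. The normals of a non-convex capillary hypersurface may leave the cap $\{\xi_{n+1}\ge\cos\theta\}$. The signed sum then need not satisfy the Robin condition, and it produces boundary terms of no definite sign.

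Our proof keeps the branches separate. We pair each saddle with a local maximum by the elder rule of persistent homology \cite{ELZ}. For normals in the cap we use the superlevel sets of $\wh\Sigma$, and for normals outside it we use these sets \emph{relative to the flat face}. The main step, Proposition \ref{key}, bounds $\V_{n-1,\theta}$ by the energy of the convex hull plus the energies of the persistence lengths. It rests on two sign properties: the elder rule gives a favourable term wherever the pairing jumps, and the relative persistence of a saddle is at least its absolute persistence. The spectral inequality of \cite{MWWX} and a majorization between the two families of lengths complete the proof.

\medskip
\textbf{Organization.} Section \ref{sec2} expresses the two quermassintegrals on the sphere of normals and constructs the persistence lengths. Section \ref{sec3} contains the energy estimate and the proofs of the results above.

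\section{Support functions of non-convex capillary hypersurfaces}\label{sec2}

Throughout, $\Sigma$ is an $(n-1)$-convex capillary hypersurface satisfying \eqref{T}. We abbreviate $\Omega=\wh\Sigma$, $F=\wh{\p\Sigma}$ and $E=(0,\dots,0,1)$, and place the origin in the relative interior of $F$.

Disks do satisfy \eqref{T}. Indeed, $F$ is connected because $\p\Sigma$ is. The union of $\Omega$ and its mirror image is bounded by a topological sphere, so it is acyclic by Alexander duality, and it retracts onto $\Omega$.

\subsection{Quadratic forms on two caps}
Put
\[
\Sp^\pm=\{\xi\in\Sp^n:\pm(\xi_{n+1}-\cos\theta)>0\},\qquad \Gamma=\p\Sp^+=\p\Sp^-,\qquad \ell(\xi)=1-\cos\theta\,\xi_{n+1}.
\]
Let $\mu$ be the unit conormal of $\Gamma$ pointing out of $\Sp^+$. For Lipschitz functions define
\[
q(f,g)=n\ell fg-\ell^2\<\n f,\n g\>,\qquad Q_\pm(f,g)=\int_{\Sp^\pm}q(f,g),\qquad m_\pm(f)=n\int_{\Sp^\pm}\ell f.
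\]
We write $q(f)=q(f,f)$, $Q_\pm(f)=Q_\pm(f,f)$ and $B_\pm=m_\pm(1)$. Then
\[
B_+=n(n+1)\bt,\qquad B_->0,\qquad B_++B_-=n|\Sp^n|.
\]
Since $(\Delta+n)\ell=n$,
\begin{equation}\label{op}
\dv(\ell^2\n f)+n\ell f=\ell\,(\Delta+n)(\ell f).
\end{equation}
For $x\in\RR^{n+1}$ and $\xi\in\Sp^n$ set
\[
u(x,\xi)=\frac{\<x,\xi\>}{\ell(\xi)},\qquad X(x,\xi)=\ell^2\n_\xi u=\ell\,x^\top+\cos\theta\,\<x,\xi\>E^\top,
\]
where $\top$ is the projection onto $\xi^\perp$. On $\Gamma$ we have $\ell=\sin^2\theta$ and $\sin\theta\,\mu=\cos\theta\,\xi-E$. Hence
\begin{equation}\label{flux}
\<X(x,\xi),\mu\>=-\sin\theta\;x_{n+1}\qquad\text{for }\xi\in\Gamma.
\end{equation}
Finally let $u_0(\xi)=\max_{x\in\Omega}u(x,\xi)\ge0$, and let $\bar f$ denote the mean of $f$ over $\Gamma$.

\begin{lem}\label{forms}
Let $f$ and $g$ be Lipschitz functions on $\Sp^+$ and $\Sp^-$ respectively.
\begin{enumerate}
\item $Q_+(f)\le m_+(f)^2/B_+$ and $Q_-(g)\le m_-(g)^2/B_-$.
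\item If $\bar f=\bar g$, then $Q_+(f)+Q_-(g)\le(m_+(f)+m_-(g))^2/(B_++B_-)$.
\item If $f\ge0$, then $Q_+(u_0,f)\ge0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Take all reference functions in \cite[Theorem 3.2]{MWWX} equal to $\ell$. That theorem then says that for every $\theta\in(0,\pi)$ and every $h\in C^2(\overline{\Sp^+})$ with $\n_\mu h=\cot\theta\,h$,
\[
\Big(n\int_{\Sp^+}h\Big)^2\ge n\int_{\Sp^+}\ell\ \int_{\Sp^+}h(\Delta+n)h.
\]
For $h=\ell f$ the boundary condition becomes $\n_\mu f=0$, and by \eqref{op} the inequality is the first assertion. Such $f$ are dense in $W^{1,2}$. The second assertion is the first one for the angle $\pi-\theta$.

(2) Let $f^*,g^*$ be the averages of $f,g$ under rotations about $E$. The function $f-f^*$ is $Q_+$-orthogonal to $f^*$ and has $m_+(f-f^*)=0$. So $Q_+(f)\le Q_+(f^*)$ by (1), and likewise for $g$. As $\bar f=\bar g$, the functions $\ell f^*$ and $\ell g^*$ form one Lipschitz function $h$ on $\Sp^n$. By \eqref{op} and the Poincar\'e inequality on $\Sp^n$,
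\[
Q_+(f^*)+Q_-(g^*)=\int_{\Sp^n}(nh^2-|\n h|^2)\le\frac n{|\Sp^n|}\Big(\int_{\Sp^n}h\Big)^2.
\]

(3) Let $h$ be the support function of a smooth, uniformly convex body in $\RR^{n+1}_+$, and let $x(\xi)$ be its boundary point with normal $\xi$. By \eqref{op} and \eqref{flux},
\[
Q_+(h/\ell,f)=\int_{\Sp^+}f\ell\,(\Delta+n)h+\sin\theta\int_\Gamma f\,x_{n+1}(\xi)\ge0.
\]
Approximate the convex hull of $\Omega$ by such bodies. The support functions converge uniformly with bounded gradients, so the inequality passes to the limit.
\end{proof}

\subsection{Quermassintegrals on the sphere of normals}
A \emph{critical point of $\xi$} is an interior point $x\in\Sigma$ with $\nu(x)=\xi$, and its \emph{level} is $u(x,\xi)$. It is \emph{nondegenerate} if $\sigma_n(x)\ne0$. By $(n-1)$-convexity, at least $n-1$ principal curvatures are positive at each point. So a nondegenerate critical point is either a \emph{peak}, where all curvatures are positive, or a \emph{saddle}, where exactly one is negative.

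A nondegenerate critical point $x$ continues to a smooth local inverse $x(\xi)$ of the Gauss map. The corresponding branch $u_x(\xi)=u(x(\xi),\xi)$ satisfies
\begin{equation}\label{branch}
\ell^2\n u_x=X(x(\xi),\xi),\qquad(\Delta+n)(\ell u_x)=\frac{\sigma_{n-1}}{\sigma_n}(x(\xi)),
\end{equation}
because $\ell u_x$ is a local support function. The last quantity is negative at saddles. Below, $p$ always denotes a peak and $y$ a saddle. We normalize
\[
\M=n(n+1)\V_{n,\theta},\qquad\A=n(n+1)\V_{n-1,\theta},
\]
so that \eqref{top} becomes $\A\le\M^2/B_+$.

\begin{prop}\label{integrals}
With the sums taken over the peaks and saddles of $\xi$,
\[
\M=n\int_{\Sp^n}\ell\Big(\sum_pu_p-\sum_yu_y\Big),\qquad
\A=\int_{\Sp^n}\Big(\sum_pq(u_p)-\sum_yq(u_y)\Big).
\]
\end{prop}

\begin{proof}
Regard $\ell,u,X$ as defined on $\Sigma$ by putting $\xi=\nu(x)$. Let $A$ be the shape operator, $T_k$ the Newton tensors, and $h=\<x,\nu\>=\ell u$. Differentiation gives
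\[
\n_iX_j=\ell\,\delta_{ij}-hA_{ij}+\cos\theta\,A_{is}(x_sE_j-E_sx_j).
\]
Since $T_{k-1}$ is divergence free and $T_{k-1}A$ is symmetric,
\[
\dv_\Sigma(T_{k-1}X)=(n-k+1)\ell\,\sigma_{k-1}-kh\,\sigma_k.
\]
Moreover $\n^\Sigma u=\ell^{-2}AX$ and $T_{n-1}A=\sigma_nI$, so
\[
\dv_\Sigma(u\,T_{n-1}X)=h\,\sigma_{n-1}-\sigma_n\big(n\ell u^2-\ell^{-2}|X|^2\big).
\]
Along $\p\Sigma$, the outward conormal of $\Sigma$ is $\mu$. It is a principal direction because the contact angle is constant, and $\<X,\mu\>=0$ by \eqref{flux}. So these divergences integrate to zero. Taking $k=n$ and $k=n-1$, we obtain
\[
\M=\int_\Sigma\ell\sigma_{n-1}=n\int_\Sigma\ell u\,\sigma_n,\qquad
\A=\int_\Sigma h\,\sigma_{n-1}=\int_\Sigma\big(n\ell u^2-\ell^{-2}|X|^2\big)\sigma_n.
\]
The area formula for the Gauss map and \eqref{branch} give the result.
\end{proof}

\subsection{Generic hypersurfaces}
At a degenerate critical point, the Hessian of $\<\cdot,\xi\>|_\Sigma$ has a one-dimensional kernel. The point is a \emph{fold} if the third derivative in the kernel direction is non-zero. We use the usual normal form at a fold: there is a smooth hypersurface through $\xi$ such that on one side the fold splits into a peak and an adjacent saddle, and on the other side it disappears.

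A \emph{defect} of $\xi$ is either a degenerate critical point, or a pair of distinct points of $\nu^{-1}(\xi)$ at the same level, at least one of which is interior. We call $\xi$ \emph{regular} if it has no defect. We call $\Sigma$ \emph{generic} if it is semialgebraic and the following hold.
\begin{enumerate}
\item[(G1)] There is a closed semialgebraic set $Z\subset\Sp^n$ with $\dim Z\le n-2$ such that every $\xi\notin Z\cup\Gamma$ has at most one defect, and any degenerate critical point of such a $\xi$ is a fold.
\item[(G2)] Almost every $\xi\in\Gamma$ is regular.
\end{enumerate}

\begin{lem}\label{generic}
$\Sigma$ is a $C^2$ limit of generic $(n-1)$-convex capillary hypersurfaces with the same contact angle which satisfy \eqref{T}.
\end{lem}

\begin{proof}
Write $z=x_{n+1}$. In a large closed half-ball, let $\Omega=\{f\le0\}$ with $f$ smooth and $\n f\ne0$ on $\Sigma$. With $f_0=f|_{z=0}$, put
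\[
\Theta[f]=\p_zf|_{z=0}-\cot\theta\sqrt{|\n f_0|^2+f_0^2}.
\]
The radicand is positive, and the capillary condition says that $\Theta[f]=0$ on $\{f_0=0\}$. Hence $\Theta[f]=\phi f_0$ for a smooth $\phi$. Replacing $f$ by $e^{-z\phi}f$, we may assume $\Theta[f]\equiv0$. If $g$ is a polynomial close to $f$ in $C^3$, then $\tilde f=g-z\,\Theta[g]$ is smooth, semialgebraic and close to $f$ in $C^2$, and $\Theta[\tilde f]\equiv0$. For small polynomials $P$ of degree at most $15$, the hypersurfaces $\Sigma_P=\{\tilde f+z^2P=0\}$ are therefore capillary with angle $\theta$. They are also $(n-1)$-convex and isotopic to $\Sigma$.

Let $d$ be the dimension of this space of polynomials. The $3$-jets of $z^2P$ at up to four distinct points with $z>0$ can be prescribed independently. So for $r\le4$, the tuples $(P,\xi,x_1,\dots,x_r)$ with $x_i$ distinct critical points of $\xi$ on $\Sigma_P$ form a semialgebraic set of dimension at most $d+n$. A degenerate critical point imposes one further condition on the jets, and one that is not a fold imposes two. One or two distinct pairs at equal levels impose one or two independent conditions on $(\xi,x_1,\dots,x_r)$. The configurations excluded in (G1) thus have dimension at most $d+n-2$.

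The same bound holds for configurations with $\xi\in\Gamma$ and one defect. If the defect involves a point $x_0\in\p\Sigma_P$, we use that $(x_0,\nu(x_0))$ ranges over an $(n-1)$-dimensional set independent of $P$. For almost every $P$, all these sets have fibres of dimension at most $n-2$. Projecting to $\Sp^n$ and taking closures gives (G1) and (G2).
\end{proof}

For generic $\Sigma$, the regular directions in $\Sp^n\setminus\Gamma$ form an open set of full measure. The number of nondegenerate critical points of $\xi$, and the number of components of the intersection of $\Omega$ with a half-space, are uniformly bounded. For these facts on semialgebraic families see \cite{BCR}.

\subsection{Persistence lengths}
Define
\[
\Omega_t(\xi)=\{x\in\Omega:u(x,\xi)\ge t\},\qquad
D_t(\xi)=\begin{cases}\Omega_t(\xi),&\xi\in\Sp^+,\\ \Omega_t(\xi)\cup F,&\xi\in\Sp^-.\end{cases}
\]
With this choice, the edge $\p\Sigma$ causes no change of topology on either cap.

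\begin{lem}\label{morse}
Let $\xi\in\Sp^\pm$. If $[a,b]$ contains no critical level, then $D_b$ is a deformation retract of $D_a$. If all critical points of $\xi$ are nondegenerate, then as $t$ decreases, each peak creates a component of $D_t$ and each saddle joins two different components.
\end{lem}

\begin{proof}
At each non-critical point of $\Omega$ we look for a vector $v$ with
\[
\<v,\xi\>>0,\qquad\<v,\nu\><0\ \text{ at points of }\Sigma,\qquad\pm\<v,E\>>0\ \text{ at points of }F.
\]
It exists unless a non-trivial non-negative combination of the relevant vectors among $\xi,-\nu,\pm E$ vanishes. At an interior point of $\Sigma$ this means $\nu=\xi$. At an interior point of $F$ it means $\xi=\mp E$, which is not in $\Sp^\pm$. On $\p\Sigma$ it means that $\nu$ lies on the shortest arc from $\xi$ to $\pm E$. This is impossible, since the arc lies in $\Sp^\pm$ while $\nu\in\Gamma$.

Patch these vectors by a partition of unity. The flow of the resulting field increases $u(\cdot,\xi)$. For $\xi\in\Sp^+$ it stays in $\Omega$. For $\xi\in\Sp^-$ it can leave $\Omega$ only through $F$, and does so transversally; we stop it there. This gives the deformation retraction.

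Near a nondegenerate critical point, $\Omega$ is the subgraph of a Morse function. So a peak attaches a $0$-cell and a saddle attaches a $1$-cell. As no $2$-cell is ever attached, the first homology of $D_t$ injects into that of $\Omega$. By \eqref{T}, no saddle closes a loop.
\end{proof}

From now on $\Sigma$ is generic. The \emph{top} of a component of $D_t$ is the maximum of $u(\cdot,\xi)$ on it, except that for $\xi\in\Sp^-$ the component containing $F$ has top $+\infty$. Let $\xi\in\Sp^\pm$ be regular. A saddle $y$ joins two components, and the smaller of their tops is attained at a peak $p(y)$. Set
\[
w_y=u_{p(y)}-u_y>0.
\]
Since $\Omega$ and $F$ are connected, $y\mapsto p(y)$ is a bijection onto all peaks if $\xi\in\Sp^-$. If $\xi\in\Sp^+$, it is a bijection onto all peaks but the highest, whose level is $u_0$. Let
\[
w_1^\pm(\xi)\ge w_2^\pm(\xi)\ge\dots\ge w_J^\pm(\xi)\ge0
\]
be the numbers $w_y$ in decreasing order, padded with zeros to a length $J\ge1$ independent of $\xi$. The Lipschitz statement below is a special case of the stability of persistence diagrams \cite{CEH}.

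\begin{lem}\label{major}
The functions $w_i^\pm$ extend to Lipschitz functions on $\overline{\Sp^\pm}$. On $\Gamma$ they satisfy
\begin{equation}\label{maj}
\sum_{i=1}^rw_i^-\le u_0+\sum_{i=1}^rw_i^+,\qquad1\le r\le J.
\end{equation}
\end{lem}

\begin{proof}
For any $\xi\in\Sp^n$ and $\ep\ge0$, let $\beta^+(t)$ be the number of components of $\Omega_t$ that meet $\Omega_{t+\ep}$. Let $\beta^-(t)$ be the number of those which are disjoint from $F$. Put
\[
P^+(\xi,\ep)=\int_\RR(\beta^+-1)_+\,dt,\qquad P^-(\xi,\ep)=\int_\RR\beta^-\,dt,\qquad
S_r^\pm(\xi)=\inf_{\ep\ge0}\big(r\ep+P^\pm(\xi,\ep)\big).
\]
For regular $\xi\in\Sp^\pm$, the integrand of $P^\pm$ counts the saddles with $u_y<t\le u_{p(y)}-\ep$. Hence $P^\pm=\sum_i(w_i^\pm-\ep)_+$ and $S_r^\pm=\sum_{i\le r}w_i^\pm$.

Suppose $|u(\cdot,\xi)-u(\cdot,\xi')|\le\delta$ on $\Omega$. The inclusions
\[
\Omega_{t+\ep+\delta}(\xi')\subset\Omega_{t+\ep}(\xi)\subset\Omega_t(\xi)\subset\Omega_{t-\delta}(\xi')
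\]
give $P^\pm(\xi',\ep+2\delta)\le P^\pm(\xi,\ep)$. By symmetry, $|S_r^\pm(\xi)-S_r^\pm(\xi')|\le2r\delta$. So $S_r^\pm-S_{r-1}^\pm$ is the required Lipschitz extension.

If $t+\ep\le0$, the component of the origin is counted by $\beta^+$ and not by $\beta^-$. If $t+\ep>u_0$, both numbers vanish. On the remaining interval, of length $u_0$, we have $\beta^-\le\beta^+$. Thus $P^-\le u_0+P^+$, which gives \eqref{maj}.
\end{proof}

\section{The Alexandrov-Fenchel inequality}\label{sec3}

\begin{prop}\label{key}
If $\Sigma$ is generic, then
\begin{align}
\M&=m_+(u_0)+\sum_im_+(w_i^+)+\sum_im_-(w_i^-),\label{keyM}\\
\A&\le Q_+(u_0)+\sum_iQ_+(w_i^+)+\sum_iQ_-(w_i^-).\label{keyA}
\end{align}
\end{prop}

\begin{proof}
Identity \eqref{keyM} is immediate from Proposition \ref{integrals} and the pairing. We prove \eqref{keyA} in three steps.

\smallskip
\emph{Step 1. Dependence of the pairing on $\xi$.} Let $\xi_0\in\Sp^\pm\setminus Z$, and let $t_0$ be the level of a saddle $y$ of $\xi_0$. Choose $\delta>0$ so small that $t_0$ is the only critical level in $[t_0-3\delta,t_0+3\delta]$, and that the two arcs ascending from $y$ reach level $t_0+2\delta$ inside a Morse chart. Call their endpoints $a_1,a_2$. For $\xi$ near $\xi_0$,
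\[
D_{t_0+2\delta}(\xi_0)\subset D_{t_0+\delta}(\xi)\subset D_{t_0+\delta/2}(\xi_0)\subset D_{t_0+\delta/4}(\xi).
\]
By Lemma \ref{morse}, these inclusions identify the components of the four sets, and the tops depend continuously on $\xi$. The saddle $y(\xi)$ is attached to the components containing $a_1$ and $a_2$.

Consequently, if no other saddle has level $t_0$, then $w_y$ is continuous near $\xi_0$. If $\xi_0$ is regular, the pairing is locally constant and all $w_y$ are smooth. In particular $\sum_yq(w_y)=\sum_iq(w_i^\pm)$ almost everywhere. Since $q(u_{p(y)})-q(u_y)=q(w_y)+2q(w_y,u_y)$, Proposition \ref{integrals} reduces \eqref{keyA} to
\begin{equation}\label{claim}
\int_{\Sp^n}\E\le0,\qquad\text{where }\E=\sum_yq(w_y,u_y).
\end{equation}

\smallskip
\emph{Step 2. A differential inequality on each cap.} Let
\[
Y=\sum_yw_y\,\ell^2\n u_y=\sum_yw_y\,X(y,\xi).
\]
Both $Y$ and $\E$ are bounded, by \eqref{branch} and the bound on the number of saddles. We claim that
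\begin{equation}\label{divY}
\dv Y\le-\E\qquad\text{in the sense of distributions on }\Sp^+\cup\Sp^-.
\end{equation}
Near a regular direction, \eqref{op} and \eqref{branch} give
\[
\dv Y=-\E+\sum_yw_y\,\ell\,\frac{\sigma_{n-1}}{\sigma_n}(y)\le-\E.
\]
Now let $\xi_0\notin Z\cup\Gamma$ have one defect. The non-regular directions near $\xi_0$ form a smooth hypersurface. For a fold this is the normal form. For two critical points $x,x'$ at the same level, it holds because $\n(u_x-u_{x'})=(x-x')/\ell\ne0$. We must show that the jump of $Y$ across this hypersurface contributes a non-positive measure to $\dv Y$.

At a fold, the new saddle is paired with the new peak, so its length $w_y$ tends to zero. The other terms of $Y$ are continuous by Step 1, and there is no jump. If the defect is a pair containing a peak, there is again no jump by Step 1.

Suppose finally that two saddles $y,y'$ have level $t_0$. They cannot join the same two components of $D_{t_0+\delta}$, by Lemma \ref{morse}. If they involve four different components, there is no jump. Otherwise there are three components, with tops $a,b,c$, such that $y$ joins the first two and $y'$ joins the last two. At most one of the tops is infinite. The one-sided limits of $w_y$ are
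\[
\min(a,b)-t_0\ \text{ from }\{u_y>u_{y'}\},\qquad
\min(a,\max(b,c))-t_0\ \text{ from }\{u_y<u_{y'}\}.
\]
From either side, $w_y+w_{y'}+2t_0$ tends to the sum of the two smallest of $a,b,c$. So on crossing into $\{u_y>u_{y'}\}$, the length $w_y$ drops by some $d\ge0$ and $w_{y'}$ rises by $d$. The normal component of $Y$ in the direction of crossing jumps by
\[
-d\,\ell^2\,|\n(u_y-u_{y'})|\le0.
\]
This proves \eqref{divY} away from $Z$. Since $Z$ is semialgebraic of codimension at least two, there are cutoff functions vanishing near $Z$ that tend to $1$ and whose gradients tend to $0$ in $L^1$. As $Y$ and $\E$ are bounded, \eqref{divY} holds across $Z$ as well.

\smallskip
\emph{Step 3. The flux through $\Gamma$.} For $\xi_0\in\Gamma$, let $\xi_s^\pm\in\Sp^\pm$ be the points at distance $s$ from $\xi_0$ on its meridian. Test \eqref{divY} with the function that equals $0$ within distance $\ep$ of $\Gamma$, equals $1$ beyond distance $2\ep$, and is affine in the distance in between. By \eqref{flux},
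\begin{equation}\label{bdry}
\int_{\Sp^n}\E\le\sin\theta\int_\Gamma\frac1\ep\int_\ep^{2\ep}\big(G(\xi_s^+)-G(\xi_s^-)\big)\,ds\,d\xi_0+O(\ep),\qquad G=\sum_yw_y\,y_{n+1}.
\end{equation}
Fix a regular $\xi_0\in\Gamma$. As $s\to0$, each saddle of $\xi_s^\pm$ either continues one of the finitely many saddles of $\xi_0$ or approaches $\p\Sigma$. Those of the second kind contribute $o(1)$ to $G$, because $y_{n+1}\to0$.

Let $y$ be a saddle of $\xi_0$, with level $t_0$. No other point of the compact set $\nu^{-1}(\xi_0)$ has this level, and $y$ is isolated in that set. So we can choose $\delta,a_1,a_2$ as in Step 1. For small $s$, let $C_j$ be the component of $\Omega_{t_0+\delta}(\xi_s^+)$ containing $a_j$. By Lemma \ref{morse}, $w_y(\xi_s^+)$ is the smaller of the tops of $C_1,C_2$ minus $u_y(\xi_s^+)$. On the other hand $C_j\subset D_{t_0+\delta/2}(\xi_s^-)$. Hence the two components joined by $y(\xi_s^-)$ contain $C_1$ and $C_2$, and
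\[
w_y(\xi_s^+)\le w_y(\xi_s^-)+o(1).
\]
Since $y_{n+1}>0$, it follows that $G(\xi_s^+)-G(\xi_s^-)\le o(1)$ as $s\to0$ through values for which $\xi_s^\pm$ are regular. The function $G$ is bounded, so (G2), Fatou's lemma and \eqref{bdry} give \eqref{claim}.
\end{proof}

If $\theta\le\pi/2$, then $B_-\ge B_+$, and \eqref{top} follows for generic $\Sigma$ by applying Lemma \ref{forms}(1) to each term of \eqref{keyA}. For obtuse angles the constant on $\Sp^-$ is too weak, and the terms on the two caps have to be estimated together. The next argument does this for all angles.

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
Both sides of \eqref{top} are continuous under $C^2$ convergence. By Lemma \ref{generic}, it suffices to prove the inequality for generic $\Sigma$. Put
\[
f_1=u_0+w_1^+,\qquad f_j=w_j^+\quad(2\le j\le J),\qquad g_i=w_i^-\quad(1\le i\le J).
\]
These functions are non-negative. Let $M_+=\sum_jm_+(f_j)$ and $M_-=\sum_im_-(g_i)$. By Proposition \ref{key} and Lemma \ref{forms}(3),
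\begin{equation}\label{red}
\M=M_++M_-,\qquad\A\le\sum_jQ_+(f_j)+\sum_iQ_-(g_i).
\end{equation}
The sequences $(\bar f_j)$ and $(\bar g_i)$ are non-negative and non-increasing. By \eqref{maj}, $\sum_{i\le r}\bar g_i\le\sum_{j\le r}\bar f_j$ for every $r$. The characterization of weak majorization \cite[Theorem 2.C.4]{MOA} gives numbers $c_{ij}\ge0$, with all row and column sums at most $1$, such that $\bar g_i=\sum_jc_{ij}\bar f_j$. Thus
\[
\varphi_i=\sum_jc_{ij}f_j\qquad\text{satisfies}\qquad\bar\varphi_i=\bar g_i,\quad0\le m_+(\varphi_i)\le M_+.
\]
By Lemma \ref{forms}(1), the quadratic form $N(f)=m_+(f)^2/B_+-Q_+(f)$ is non-negative, hence convex. Therefore
\[
\sum_iN(\varphi_i)\le\sum_{i,j}c_{ij}N(f_j)\le\sum_jN(f_j).
\]
Lemma \ref{forms}(2), applied to $\varphi_i$ and $g_i$, gives
\[
Q_-(g_i)\le\frac{(m_+(\varphi_i)+m_-(g_i))^2}{B_+}-Q_+(\varphi_i)\le N(\varphi_i)+\frac{2M_+m_-(g_i)+m_-(g_i)^2}{B_+}.
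\]
Sum over $i$ and insert the result in \eqref{red}. This yields
\[
\A\le\frac{\sum_jm_+(f_j)^2+2M_+M_-+\sum_im_-(g_i)^2}{B_+}\le\frac{\M^2}{B_+},
\]
which is \eqref{top}.

Spherical caps give equality. Conversely, suppose that equality holds for some $\Sigma$, not necessarily generic. Small normal variations with speed $\phi$ compactly supported in the interior preserve all the hypotheses. So $\Sigma$ is a critical point of $\V_{n,\theta}^2-\bt\V_{n-1,\theta}$ for these variations. The first variation of $\V_{k,\theta}$ is $\frac{n+1-k}{n+1}\int_\Sigma\phi H_k$, see \cite{WWX1}. We obtain
\[
\V_{n,\theta}\,H_n=\bt\,H_{n-1}>0\qquad\text{on }\Sigma.
\]
Hence all principal curvatures are positive. By Lemma \ref{morse}, which does not use genericity, directions in $\Sp^-$ have no critical points and directions in $\Sp^+$ have exactly one, the global maximum. The Gauss map is open, so it maps the interior of $\Sigma$ into $\Sp^+$. Thus every tangent hyperplane of $\Sigma$ supports $\Omega$, and $\Sigma$ is strictly convex. For convex capillary hypersurfaces, equality in \eqref{AF} holds only for spherical caps \cite[Theorem 1.2]{MWWX}.
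\end{proof}

\begin{proof}[\textbf{Proof of Corollaries \ref{cor3} and \ref{cor4}}]
For $n=2$,
\[
6\V_{2,\theta}=\int_\Sigma\sigma_1\,dA-\sin\theta\cos\theta\,|\p\Sigma|,\qquad3\V_{1,\theta}=|\Sigma|-\cos\theta\,|\wh{\p\Sigma}|,
\]
and $3\bt=\pi(1-\cos\theta)^2(2+\cos\theta)$. So Corollary \ref{cor3} is Theorem \ref{main}.

For $n=3$, a strictly star-shaped capillary hypersurface is a radial graph over the hemisphere, hence a disk. Theorem \ref{main} gives \eqref{AF} for $(k,l)=(3,2)$. The case $(2,1)$ holds for star-shaped mean convex capillary hypersurfaces at every angle by \cite{WWX2}, and $(1,0)$ is the isoperimetric inequality. The remaining cases follow by composing these three.
\end{proof}

\end{document}
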